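\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,fullpage,booktabs,tabularx}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\can}{\xrightarrow{\mathrm{can}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the sparse canonical Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lou, Wang, Wu and Yan recently proved that $n^{-1/m(A)}$ is the
threshold for every colouring of $[n]_p$ to contain a canonical
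solution of a partition-regular system $A\mathbf x=0$. They also showed
that the $0$-statement holds with a small constant unless the system is
Schur's equation. We give a short proof of both statements in full, and
of the extension theorem behind the second.

The extension theorem follows from one dimension inequality and a first
moment bound. A single circular colouring of the resulting matroid then
replaces both the repeated use of Edmonds' theorem and the appeal to the
random Rado theorem. For the $1$-statement, we copy a colouring of the
sample onto the cells of its container.
\end{abstract}
\maketitle

\section{Introduction}

A system $A\mathbf x=0$ is \emph{partition regular} if it has a
monochromatic solution however $\N$ is split into finitely many
colours. Rado~\cite{Rado} proved that this happens exactly when the $k$
columns of $A$ satisfy the \emph{columns condition}. This asks for an
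ordered partition $\cI=(I_0,I_1,\ldots)$ of $[k]$ into nonempty blocks
such that the columns of each block sum to a rational combination of
the columns of earlier blocks. In particular, those of $I_0$ sum to
zero.

Call a solution \emph{proper} if its coordinates are distinct.
Throughout, $A\in\Z^{\ell\times k}$ is partition regular, $k\ge3$,
$\rank A=\ell\ge1$, and $A$ is \emph{irredundant}, meaning that it has
a proper solution in $\N^k$. We fix any partition $\cI$ as above. Under
a colouring, a proper solution is \emph{canonical} if it is
monochromatic, is rainbow, or has the \emph{block pattern}: two
coordinates have the same colour exactly when they lie in the same
block of $\cI$. We write $U\can A$ if $U$ contains a canonical solution
under every colouring, with any number of colours.
Lefmann~\cite{Lefmann} proved that $\N\can A$.

Let $S_p$ be the random subset of $S$ that keeps each element
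independently with probability $p$. For a fixed number of colours,
R\"odl and Ruci\'nski~\cite{RR} and Friedgut, R\"odl and
Schacht~\cite{FRS} showed that monochromatic solutions are forced in
$[n]_p$ from $p\asymp n^{-1/m(A)}$ onwards; see also~\cite{HT}. Here
\[
 m(A)=\max_{J\subseteq[k],\ |J|\ge2}\
 \frac{|J|-1}{|J|-1+\rank A_{\overline J}-\ell},
\]
and $A_{\overline J}$ is $A$ with the columns in $J$ deleted. Alvarado,
Kohayakawa, Morris, Mota and Ortega~\cite{AKMMO} found the canonical
threshold for arithmetic progressions and asked about general systems.
Lou, Wang, Wu and Yan~\cite{LWWY} answered their question. The three
theorems below are theirs, and our purpose is to give a simpler proof
than theirs, which is the only one we know.

\subsection{Extending functions on random sets}

Let $B\in\F^{r\times s}$ be a matrix of rank $r\ge1$ over a field, with
$s\ge3$, and let $B[H]$ consist of its columns in $H$. It is
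\emph{regular} if
\[
 (s-1)\rank B[H]>r|H|\qquad\text{whenever }1\le|H|\le s-2.
\]
Taking $|H|=1$ shows that no column is zero and that $r\le s-2$. A
\emph{copy} of $B$ in $\Omega\subseteq\F$ is a proper solution
$\mathbf x\in\Omega^s$ of $B\mathbf x=0$. A function $f$
\emph{preserves} this copy if $(f(x_1),\ldots,f(x_s))\in\ker B$.

\begin{theorem}[Extension theorem]\label{thm:ext}
Let $B$ be regular, and write $m=(s-1)/(s-r-1)=a/b$ in lowest terms.
Let $S\subseteq\F$ have $N\ge1$ elements and let
$p\le(8s)^{-1}N^{-1/m}$. The following holds with probability at least
$1-K_sN^{-1/a}$, where $K_s$ depends only on $s$. Each $X\subseteq S_p$
has a subset $Y$ of size at least $|X|/m$ such that every function
$Y\to\F$ extends to a function $S_p\to\F$ preserving all copies of $B$.
\end{theorem}

\subsection{Canonical Rado thresholds}

We say that $A$ is \emph{Schur} if it equals $(1,1,-1)$ up to a nonzero
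factor and the order of the columns.

\begin{theorem}[0-statement]\label{thm:zero}
There exists $c>0$ with $\Pr([n]_p\can A)=o(1)$ for all
$p=p(n)\le cn^{-1/m(A)}$ if and only if $A$ is not Schur.
\end{theorem}

\begin{theorem}[1-statement]\label{thm:one}
There exist $C,c>0$ such that $\Pr([n]_p\can A)\ge1-e^{-cnp}$ whenever
$n$ is large and $Cn^{-1/m(A)}\le p\le1$.
\end{theorem}

We also check that $n^{-1/2}$ is a threshold in the Schur case. The
paper~\cite{LWWY} has two further results, the exact limiting
probability for Schur's equation and a formula for Freiman dimension.
We neither use nor reprove them.

Apart from standard probabilistic inequalities, we quote three results:
Lefmann's theorem, the container theorem~\cite{BMS,ST}, and a theorem
of van den Heuvel and Thomass\'e~\cite{HeuTho} that puts Edmonds'
matroid partition theorem~\cite{Edmonds} in circular form. The first
two are also used in~\cite{LWWY}. The third lets us dispense with the
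$0$-statement of the random Rado theorem. Table~\ref{tab} lists the
changes.

Much of the plan comes from~\cite{LWWY}. This includes the dimension
surplus and its exploration, the passage to a core, the idea of
colouring by matroid partition, the four-point Schur configuration, and
the counting of admissible solutions through Deuber sets. Smaller debts
are noted where they occur. Colour merging and the labelled hypergraph
appear in~\cite{AKMMO}, which follows Nenadov and Steger~\cite{NS}.
Arboricity is a familiar tool for $0$-statements in random
graphs~\cite{NS,CMSW}. Our copying step is an elementary relative of
the dense models of Conlon and Gowers~\cite{CG}; Nenadov~\cite{Nenadov}
recently built much stronger dense models from fingerprints.

\subsection{Organization}

Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext},
Theorem~\ref{thm:zero} in Sections~\ref{sec:zero} and~\ref{sec:schur},
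and Theorem~\ref{thm:one} in Section~\ref{sec:one}.

\begin{table}[h]
\centering\footnotesize
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & In~\cite{LWWY} & Here\\
\midrule
Extension & Excluded diagrams, stepwise extension, submodularity
 & One inequality and a first moment bound\\
One or at least three blocks & Random Rado $0$-statement
 & One circular colouring\\
Two blocks & Edmonds' theorem, in several ways
 & The same circular colouring\\
Three-variable cores & Classification of all components
 & A minimal counterexample\\
Schur exception & The full critical law & A second moment bound\\
Containers & Capacitated matching, conditional concentration
 & Copying colours within cells\\
\bottomrule
\end{tabularx}
\smallskip
\caption{The two proofs compared.}\label{tab}
\end{table}

\section{The extension theorem}\label{sec:ext}

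\subsection{Notation and the basic inequality}

Fix a regular matrix $B$ and put $d=s-r$, so that $m=(s-1)/(d-1)$.
Regularity can be rewritten as
\begin{equation}\label{eq:null}
 m\dim\ker B[H]<|H|\qquad(1\le|H|\le s-2).
\end{equation}
It also gives $\rank B[H]>r-1$ when $|H|=s-2$. Hence any $s-1$ columns
have rank $r$, and the two sides of~\eqref{eq:null} are equal when
$|H|=s-1$.

For a finite set $\Omega\subseteq\F$, let $V$ be the space of functions
$\Omega\to\F$ that preserve all copies. For $X\subseteq\Omega$ put
\[
 \rho(X)=\dim V|_X,\qquad \phi(X)=m\rho(X)-|X|.
\]
Thus $\rho$ is the rank function of the matroid formed by the
evaluation functionals on $V$. Our aim is to show that $\phi\ge0$. We
write $E$ both for a copy and for its set of points.

\begin{lemma}\label{lem:mono}
Let $V'$ be a vector space of functions that preserve a copy $E$ and are
defined on a set $X$ meeting $E$. Then
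\[
 m\dim V'|_{X\cup E}-|X\cup E|\le m\dim V'|_X-|X|,
\]
with strict inequality if $1\le|E\setminus X|\le s-2$.
\end{lemma}

\begin{proof}
Let $H$ be the set of positions occupied by $E\setminus X$. The kernel
of the restriction map $V'|_{X\cup E}\to V'|_X$ embeds in $\ker B[H]$.
Now use~\eqref{eq:null} and the equality for $|H|=s-1$.
\end{proof}

\subsection{The surplus of a random set}

\begin{proposition}\label{prop:surplus}
Let $\Omega=S_p$ be as in Theorem~\ref{thm:ext}. With probability at
least $1-K_sN^{-1/a}$, we have $\phi(X)\ge0$ for all
$X\subseteq\Omega$. If $p=o(N^{-1/m})$, then with probability $1-o(1)$
we have $\phi(X)>0$ for all nonempty $X\subseteq\Omega$.
\end{proposition}

Theorem~\ref{thm:ext} follows by taking $Y$ to be a basis of $X$ in the
matroid.

\begin{proof}
The copies form a hypergraph on $\Omega$. Repeatedly adding to $X$ a
copy that meets it turns $X$ into a union of components, and by
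Lemma~\ref{lem:mono} this never increases $\phi$. Since $\phi$ is
additive over components, it suffices to consider a single component
$C$.

Suppose that $\phi(C)<0$, and explore $C$ breadth first from one point.
That is, visit the points in order of discovery, and on visiting a
point examine in turn all copies that contain it. Number the points as
they are discovered, taking the new points of a copy in order of
position. At each moment let $v$ be the number of discovered points.
Let $t$ be the dimension of the space of functions on these points that
preserve all copies examined so far. \emph{Record} a copy if it changes
$v$ or $t$; the other copies do not change this space. The quantity
$mt-v$ starts at $m-1$ and would finish at $\phi(C)$. We stop as soon
as it is negative.

Call a recorded copy \emph{free} if it brings $s-1$ new points. By
Lemma~\ref{lem:mono}, a free copy does not increase $mt-v$. Every other
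recorded copy decreases it, either by the same lemma or because it
lowers $t$ without adding a point. Each decrease is at least $1/b$, and
$b(m-1)\le r$. So at most $r+1<s$ recorded copies are not free.

The \emph{diagram} of the exploration is the list of recorded copies,
with every point replaced by its number. We count the diagrams on $v$
points. There are at most $v$ free copies, and each is specified by its
one old point and the position of that point. The old point is the one
being visited, so these points form a non-decreasing sequence. This
gives at most $\binom{2v}{v}s^v\le(4s)^v$ choices for the free copies.
Each of the remaining copies is specified by its place in the list and
its $s$ entries. Hence there are at most $(4s)^vQ_s(v)$ diagrams, for a
polynomial $Q_s$ depending only on $s$.

Write $p=cN^{-1/m}$. The equations of a diagram have at most $N^t$
solutions in $S^v$, and a solution with distinct entries lies in
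$\Omega$ with probability $p^v$. As $mt-v\le-1/b$, we have
\[
 N^tp^v=c^vN^{(mt-v)/m}\le c^vN^{-1/a}.
\]
The failure probability is therefore at most
$N^{-1/a}\sum_{v\ge1}(4sc)^vQ_s(v)$, and $4sc\le1/2$. This proves the
first assertion. For the second, stop as soon as $mt-v\le0$. The same
count gives the bound $\sum_{v\ge1}(4sc)^vQ_s(v)$, which tends to zero
with $c$.
\end{proof}

\section{The 0-statement: non-Schur systems}\label{sec:zero}

\subsection{Density cores}\label{sec:core}

All vector spaces are now over $\Q$. The columns condition says that
for each block $I_t$ there is a vector
\begin{equation}\label{eq:w}
 \mathbf w_t\in\ker A\quad\text{equal to $1$ on $I_t$ and to $0$ on all
 later blocks.}
\end{equation}
These vectors are linearly independent. Let $\delta(J)$ be the
dimension of the projection of $\ker A$ to the coordinates in $J$, so
that $\delta(J)=|J|-\ell+\rank A_{\overline J}$. Every pair $J$ has
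$\delta(J)=2$. Indeed, if it meets two blocks, their vectors
$\mathbf w_t$ have independent projections. If it lies in one block
$I_t$, then $\mathbf w_t$ and a proper solution do. Consequently
\begin{equation}\label{eq:m}
 m(A)=\max_{|J|\ge2}\frac{|J|-1}{\delta(J)-1}
 \ge\frac{k-1}{k-\ell-1}>1.
\end{equation}

Take an inclusion-minimal set $J$ attaining the maximum. The
\emph{core} of $A$ is a matrix $B$ of full row rank whose kernel is the
projection of $\ker A$ to $J$. Its parameters are $s=|J|$,
$d=\delta(J)\ge2$ and $m=m(A)$, and $r=s-d\ge1$ because $m>1$. If
$H\subseteq J$ and $1\le|H|\le s-2$, then minimality gives
\[
 \dim\ker B[H]=\delta(J)-\delta(J\setminus H)
 <\frac{s-1}{m}-\frac{s-|H|-1}{m}=\frac{|H|}{m}.
\]
So $B$ is regular, and we use the notation of Section~\ref{sec:ext} for
it.

Let $J_0,\ldots,J_{h-1}$ be the nonempty sets $I_t\cap J$, in order.
Projecting~\eqref{eq:w} gives independent vectors $\mathbf b_t\in\ker B$,
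with $\mathbf b_t$ equal to $1$ on $J_t$ and to $0$ on all later
blocks. Every proper solution of $A\mathbf x=0$ contains a copy of $B$.
If the solution has the block pattern, this copy is constant on each
$J_t$ and shows exactly $h$ colours.

\subsection{Colourings from a circular partition}

\begin{proposition}\label{prop:colour}
Suppose that $A$ is not Schur, that $\Omega\subseteq\N$ is finite, and
that $\phi(X)\ge0$ for all $X\subseteq\Omega$. Then some colouring of
$\Omega$ has no canonical solution.
\end{proposition}

We use the constant-weight case of the main theorem of~\cite{HeuTho}.

\begin{theorem}[van den Heuvel--Thomass\'e]\label{thm:circ}
Let $\rho$ be the rank function of a matroid on a finite set $\Omega$,
and let $D>\omega\ge1$ be integers with $\omega|X|\le D\rho(X)$ for all
$X\subseteq\Omega$. Then there is a map $\chi:\Omega\to\Z/D\Z$ under
which any $\omega$ consecutive residues have an independent preimage.
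\end{theorem}

One case needs the following lemma, which is proved in
Section~\ref{sec:three}.

\begin{lemma}\label{lem:three}
Let $B=(1,q,-1)$ with $q>0$ rational, and let $\Omega\subseteq\N$ be
finite with $\phi\ge0$ on all its subsets. There is a three-colouring
$\chi$ of $\Omega$ under which every copy $(x,y,z)$ is \emph{good}. For
$q=1$ this means rainbow, and for $q\ne1$ it means that
$\chi(x)\ne\chi(z)$ and $\chi(y)\in\{\chi(x),\chi(z)\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:colour}]
Apply Theorem~\ref{thm:circ} with $D=s-1$ and $\omega=d-1$ to obtain
$\chi$. Call a set of $d-1$ consecutive residues a \emph{window}. There
are $s-1$ windows, and each residue lies in $d-1$ of them. For a copy
$E$ and a window $W$, the set $E_W=E\cap\chi^{-1}(W)$ is independent.
Since $V|_E\subseteq\ker B$, we get $|E_W|\le d<s$. In particular, no
copy is monochromatic. As $\chi$ uses fewer than $k$ colours, no
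solution is rainbow. It remains to deal with the block pattern.

\smallskip\noindent\emph{Case 1: $m>2$.}
We show that $\chi$ works. This is clear if $h=1$. Otherwise, suppose
that a copy $E$ has colour $\alpha$ throughout $J_0$ and colour $\beta$
throughout $J_1$. If $\alpha\notin W$, then $\mathbf b_0$ vanishes at
the positions of $E_W$, so $|E_W|\le d-1$. If $\alpha,\beta\notin W$,
then $\mathbf b_1$ vanishes there too, so $|E_W|\le d-2$. Some window
misses both colours, because $2(d-1)<s-1$. Hence
\[
 s(d-1)=\sum_W|E_W|\le(s-1)(d-1)+(d-1)-1,
\]
which is absurd.

\smallskip\noindent\emph{Case 2: $m<2$ and $h=2$.}
Each residue lies in more than half of the windows, so any two lie in a
common window. Every copy therefore shows at least three colours, and
$\chi$ works again.

\smallskip
In the other cases $m\le2$, so two windows cover all residues. This
splits $\Omega$ into independent sets $P$ and $Q$, and every copy has
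at least $s-d=r$ points in each.

\smallskip\noindent\emph{Case 3: $m\le2$ and $h\ne2$.}
Use $P$ and $Q$ as the colour classes. Every copy shows exactly two
colours, and no solution is rainbow since $k\ge3$.

\smallskip\noindent\emph{Case 4: $m=h=2$ and $r\ge2$.}
As in~\cite{LWWY}, give $P$ one colour and each point of $Q$ a colour
of its own. Every copy repeats a colour and shows at least three
colours.

\smallskip\noindent\emph{Case 5: $m=h=2$ and $r=1$.}
Now $B$ is a row of three nonzero entries, and those on $J_0$ sum to
zero. So we can write the core as $z=x+qy$ with $q>0$, where $x$ and $z$
occupy $J_0$. Use the colouring of Lemma~\ref{lem:three}. It gives
$\chi(x)\ne\chi(z)$, which excludes both monochromatic solutions and
the block pattern. If $q\ne1$, every copy repeats a colour. If $q=1$,
then $k\ge4$ because $A$ is not Schur, and only three colours are used.
Either way, no solution is rainbow.
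\end{proof}

\subsection{Three-variable cores}\label{sec:three}

Let $B$ and $\Omega$ be as in Lemma~\ref{lem:three}, so that $m=2$.
Call a nonempty set $X$ \emph{tight} if $\phi(X)=0$. The
\emph{relation} of a copy $(x,y,z)$ is the vector
$\mathbf e_x+q\mathbf e_y-\mathbf e_z\in\Q^\Omega$, and its points are
$x,y,z$. If $X$ contains the points of $j\ge1$ independent relations,
then $\rho(X)\le|X|-j$. Hence
\begin{equation}\label{eq:count}
 |X|\ge2j,\quad\text{and $X$ is tight if $|X|=2j$.}
\end{equation}
As observed in~\cite{LWWY}, up to three distinct relations are always
independent. Indeed, all relations have the same nonzero coordinate
sum, so any linear dependence is affine. They also have the same
length, and a line meets a sphere at most twice.

In a family of relations, a point is \emph{private} if it lies in just
one member.

\begin{lemma}\label{lem:two}
Let $\cT$ be a nonempty family of relations, with point set $C$, in
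which no member has two private points. Then one of the following
holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $C$ is tight, each member has one private point, and all
other points lie in exactly two members.
\item Some four members are minimally dependent, and they cover a tight
set of six points, each point exactly twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting incidences gives $3|\cT|\ge2|C|-|\cT|$, that is,
$|C|\le2|\cT|$. Equality requires the degrees described in (a). If
$\cT$ is independent, then~\eqref{eq:count} gives (a). Otherwise, take
a minimally dependent subfamily, with $j\ge4$ members and point set
$Z$. It covers each point of $Z$ at least twice, so
$2(j-1)\le|Z|\le3j/2$. This forces $j=4$ and $|Z|=6$, and (b) follows
from~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Goodness depends only on the relation of a copy. Moreover, any two
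different colours on two points of a relation extend to a good
colouring of it. Suppose that the lemma fails, and let $\cT$ be a
minimal family of relations that cannot all be made good, with point
set $C$. Then $\cT$ is connected and no member has two private points,
so Lemma~\ref{lem:two} applies. In case (a), the pairs of non-private
points form a $2$-regular multigraph. We could three-colour it properly
and then colour the private points. So (b) holds.

We claim that no proper subset of $C$ is tight. Suppose that $X$ is a
maximal such subset, and let $E$ be any member meeting both $X$ and
$C\setminus X$; one exists by connectivity. Since $\phi(X\cup E)\ge0$,
Lemma~\ref{lem:mono} shows that $E$ has two points outside $X$ and that
$X\cup E$ is tight. By maximality, $C\setminus X$ is a pair $\{u,u'\}$,
and every member meeting this pair contains it. The two points are not
both private, so two members contain them.

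Tightness gives $\rho(C)=\rho(X)+1$, so some $f\in V$ vanishes on $X$
and has $(f(u),f(u'))\ne(0,0)$. The two members therefore have
proportional coefficient pairs at $(u,u')$. As in~\cite{LWWY},
positivity rules this out. Two ordered pairs taken from $(1,q,-1)$ are
proportional only if they are equal, or are $(1,-1)$ and $(-1,1)$. If
they are equal, the equation determines the third point, and the two
members coincide. Otherwise we get both $u<u'$ and $u'<u$. This proves
the claim.

Thus $C$ is the six-point set in (b). No two members share two points,
since by~\eqref{eq:count} they would span a tight set of four points.
So each point lies in at most two members, and $\cT$ consists of the
four members in (b).

If $q=1$, note that each point shares a member with exactly four
others. So $C$ splits into three pairs, none contained in a member.
Using these pairs as colour classes makes every member rainbow.

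If $q\ne1$, consider the graph on $C$ whose four edges are the pairs
$xz$. Suppose that three members form a triangle in it. Their
coefficients $\pm1$ cancel at the corners, so their multipliers in the
dependence have equal absolute values. The fourth member consists of
their three $y$-points, so its three coefficients also have equal
absolute values, contrary to $q\ne1$. Hence the graph is bipartite, and
any proper two-colouring makes all members good. In both cases we have
contradicted the choice of $\cT$.
\end{proof}

\section{Schur's equation}\label{sec:schur}

\begin{proposition}\label{prop:schur}
Let $A$ be Schur. If $p=cn^{-1/2}$ for a fixed $c>0$, then
$\liminf\Pr([n]_p\can A)>0$. If $p=o(n^{-1/2})$, then
$\Pr([n]_p\can A)=o(1)$.
\end{proposition}

\begin{proof}
The first block of $\cI$ consists of the sum and one addend. The
addends can be listed in either order. So a colouring has no canonical
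solution exactly when
\begin{equation}\label{eq:schur}
 \chi(x)=\chi(y)\ne\chi(z)\qquad\text{for every proper solution }x+y=z.
\end{equation}
This is impossible on $\{x,y,x+y,2x+y\}$, where $x$ and $x+y$ would
need both equal and different colours.

There are $\Theta(n^2)$ such sets with $x<y\le n/3$. Any two of the four
linear forms determine $x$ and $y$. So each set meets $O(n)$ others,
and shares two or more points with $O(1)$ others. For $p=cn^{-1/2}$,
the number $Y$ of these sets in $[n]_p$ has mean $\mu=\Theta(1)$, and
\[
 \E Y^2\le\mu+\mu^2+O(n^3p^7+n^2p^5)=O(1).
\]
Hence $\Pr(Y>0)\ge\mu^2/\E Y^2$ is bounded away from zero.

If $p=o(n^{-1/2})$, then with high probability no set is tight, by
Proposition~\ref{prop:surplus}. Lemma~\ref{lem:two} then shows that
every nonempty family of relations has a member with two private
points. Any colour on one point of a relation extends to the
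pattern~\eqref{eq:schur}, so induction gives the required colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
If $A$ is not Schur, take $c=(8k)^{-1}$. Apply
Proposition~\ref{prop:surplus} to the core with $S=[n]$, and then apply
Proposition~\ref{prop:colour}. If $A$ is Schur, then $m(A)=2$, and
Proposition~\ref{prop:schur} shows that no $c>0$ works.
\end{proof}

\section{The 1-statement}\label{sec:one}

In this section $d=k-\ell$, $m=m(A)$ and $\Omega=[n]_p$. Certain colours
will be declared \emph{light}. A canonical solution is
\emph{admissible} if no light colour occurs twice on it.

\subsection{Colour reduction}

\begin{lemma}\label{lem:merge}
Let $\eta>0$ and $R=\lceil8/\eta\rceil+1$, and declare the colours
$R+1,\ldots,2R$ light. Suppose that $|\Omega|\le2np$ and that some
colouring of $\Omega$ has no canonical solution. Then some colouring
$\psi:\Omega\to[2R]$ has no admissible solution and uses each light
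colour at most $\eta np/2$ times.
\end{lemma}

\begin{proof}
As long as two classes have size at most $\eta np/4$, merge them. At
most $R$ classes remain, and each one formed by merging has size at
most $\eta np/2$. Give these distinct light colours, and give the
untouched classes distinct colours from $[R]$. An admissible solution
would be partitioned in the same way by the old and new colourings, so
there is none.
\end{proof}

\subsection{Uniform supersaturation}

Let $d,P,c_0$ be positive integers. The \emph{$(d,P,c_0)$-set} with
generators $u_0,\ldots,u_{d-1}\in\N$ is the union of the \emph{rows}
\[
 \Bigl\{c_0u_t+\sum_{j>t}\lambda_ju_j:\ \lambda_j\in\Z,\
 |\lambda_j|\le P\Bigr\}\qquad(0\le t<d),
\]
provided that all these numbers are positive. These are Deuber's
sets~\cite{Deuber}, indexed here by the number of generators. The next
result is from~\cite{Lefmann}; see also~\cite[p.~14]{Promel}.

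\begin{theorem}[Lefmann]\label{thm:lefmann}
For all $d,P,c_0$ there are $D,P_1,c_1$ with the following property.
Every coloured $(D,P_1,c_1)$-set contains a $(d,P,c_0)$-set on which
the colouring is constant, is injective, or has the rows as its colour
classes.
\end{theorem}

We average this theorem over a box, as in~\cite[Appendix~A]{LWWY}.
Using exactly $d$ generators, and handling light colours in the same
average, shortens the argument.

\begin{lemma}\label{lem:super}
There are $\eta,\beta\in(0,1)$ such that the following holds for large
$n$. Colour all but at most $\eta n$ points of $[n]$, from any palette,
using each light colour at most $\eta n$ times. Then there are at least
$\beta n^d$ admissible solutions.
\end{lemma}

\begin{proof}
Extend the vectors in~\eqref{eq:w} to a basis
$\mathbf w_0,\ldots,\mathbf w_{d-1}$ of $\ker A$. Choose $c_0\in\N$ so
that the vectors $c_0\mathbf w_j$ are integral, and choose an integer
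$P\ge2c_0$ bounding their entries in absolute value. The map
$\mathbf u\mapsto\mathbf x(\mathbf u)=c_0\sum_ju_j\mathbf w_j$ is
injective. For $i\in I_t$, the coordinate $x_i(\mathbf u)$ lies in row
$t$ of the $(d,P,c_0)$-set generated by $\mathbf u$.

Take $D,P_1,c_1$ from Theorem~\ref{thm:lefmann}. The $(D,P_1,c_1)$-set
generated by $\mathbf y$ is $\{\mathbf v\cdot\mathbf y:\mathbf v\in F\}$
for a fixed finite set $F\subseteq\Z^D$. Every vector in $F$ has first
nonzero entry $c_1$, so any two of them are linearly independent. Let
$\mathbf y$ range over the integer points with
\[
 \theta^{j+1}n\le y_j\le1.1\,\theta^{j+1}n\qquad(0\le j<D),
\]
where $\theta>0$ is a small constant. There are at least $\kappa n^D$
such points, for some $\kappa>0$. For each of them the generated set
lies in $[n]$, and two numbers in the same row have ratio less
than~$2$.

Discard $\mathbf y$ if some $\mathbf v\cdot\mathbf y$ is uncoloured, or
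if $\mathbf v\cdot\mathbf y$ and $\mathbf v'\cdot\mathbf y$ share a
light colour for some distinct $\mathbf v,\mathbf v'\in F$. At most
$\eta n^2$ ordered pairs of points share a light colour. So we discard
at most $\eta(|F|+|F|^2)n^D$ vectors, which is at most $\kappa n^D/2$
for small $\eta$. For each remaining $\mathbf y$,
Theorem~\ref{thm:lefmann} supplies generators $\mathbf u$ such that
$\mathbf x(\mathbf u)\in[n]^k$ is admissible whenever it is proper.

We have $c_0u_j=\mathbf v_j\cdot\mathbf y$ for some $\mathbf v_j\in F$.
For $i<j$, positivity of $c_0u_i-Pu_j$ gives $u_i>2u_j$. Hence the
$\mathbf v_j$ belong to different rows and are linearly independent.
Each $\mathbf u$ therefore arises from at most $|F|^dn^{D-d}$ vectors
$\mathbf y$, and we obtain at least $\kappa n^d/(2|F|^d)$ different
solutions. By irredundancy, only $O(n^{d-1})$ of them are not proper.
\end{proof}

\subsection{Containers and the random sample}

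We use the following form of~\cite[Theorem~2.2]{BMS}. It is obtained by
taking the increasing family there to consist of the sets spanning at
least $\varepsilon e$ edges; such sets have at least $\varepsilon N/K$
vertices.

\begin{theorem}[Balogh--Morris--Samotij]\label{thm:cont}
For all $k\ge2$ and $K,\varepsilon>0$ there is $L>0$ with the following
property. Let $G$ be a $k$-uniform hypergraph with $N$ vertices and
$e>0$ edges, and let $0<\tau<1$. Suppose that, for $1\le j\le k$, any
$j$ vertices lie together in at most $K\tau^{j-1}e/N$ edges. Then each
set $T$ of at most $L\tau N$ vertices can be assigned a set $f(T)$
spanning fewer than $\varepsilon e$ edges, so that every independent
set $I$ satisfies $T\subseteq I\subseteq T\cup f(T)$ for some such $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $\eta,\beta$ from Lemma~\ref{lem:super}, and take $R$ and the light
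colours from Lemma~\ref{lem:merge}. Let $G$ be the hypergraph on
$[n]\times[2R]$ whose edges are the sets
$\{(x_1,\alpha_1),\ldots,(x_k,\alpha_k)\}$ such that $\mathbf x$ is an
admissible solution when each $x_i$ has colour $\alpha_i$. An edge
comes from at most $k!$ solutions. Lemma~\ref{lem:super}, applied to
the constant colouring $1$, shows that $G$ has $\Theta(n^d)$ edges.

Fixing the coordinates in a nonempty set $J$ leaves at most
$n^{d-\delta(J)}$ solutions, and $\delta(J)\ge1+(|J|-1)/m$
by~\eqref{eq:m}. So any $j$ vertices lie in $O(n^{d-1-(j-1)/m})$ edges,
and Theorem~\ref{thm:cont} applies with $\tau=n^{-1/m}$. Each set $T$
has at most $2RLn^{1-1/m}$ vertices and therefore meets $o(n^d)$ edges.
If $\varepsilon$ is small and $n$ is large, every container
$\cC(T)=T\cup f(T)$ thus spans fewer than $\beta n^d/k!$ edges.

For a given $T$, the \emph{list} of $x\in[n]$ is
$\{\alpha:(x,\alpha)\in\cC(T)\}$. Points with equal lists form a
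\emph{cell}, and there are at most $M=4^R$ cells. Call a cell $Z$
\emph{deficient} if
\[
 |\Omega\cap Z|<p|Z|-\eta np/M.
\]

Suppose that $|\Omega|\le2np$ and that $\Omega\can A$ fails. Take $\psi$
from Lemma~\ref{lem:merge}. The set $\{(x,\psi(x)):x\in\Omega\}$ is
independent in $G$, so it lies between some $T$ and $\cC(T)$. In
particular, $T$ projects onto $|T|$ distinct points of $\Omega$.

We claim that some cell of $T$ is deficient. Suppose not. In each cell
$Z$, let the points of $\Omega\cap Z$ in turn pass their colour to
$\lceil1/p\rceil$ points of $Z$ that have not yet received one, until
donors or recipients run out. At most $\eta n/M$ points of $Z$ receive
nothing. Each light colour is received at most
$\lceil1/p\rceil\eta np/2\le\eta n$ times in all. Every received colour
belongs to the recipient's list, since the donor has the same list.
Lemma~\ref{lem:super} now gives at least $\beta n^d/k!$ edges in
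$\cC(T)$, a contradiction.

It remains to take a union bound. Put $\xi=\eta^2/(2M^2)$. For a fixed
$T$, Chernoff's inequality bounds the probability that some cell is
deficient by $Me^{-\xi np}$. This event is decreasing, while the event
that $\Omega$ contains the projection of $T$ is increasing. By Harris'
inequality~\cite{JLR}, both occur with probability at most
$p^{|T|}Me^{-\xi np}$. If $p\ge Cn^{-1/m}$, then $|T|\le\lambda np$,
where $\lambda=2RL/C$. For large $C$,
\[
 \sum_Tp^{|T|}\le\sum_{j\le\lambda np}\frac{(2Rnp)^j}{j!}
 \le\Bigl(\frac{2eR}{\lambda}\Bigr)^{\lambda np}\le e^{\xi np/2}.
\]
Finally, $\Pr(|\Omega|>2np)\le e^{-np/3}$ and
$np\ge Cn^{1-1/m}\to\infty$. For large $n$, the probability that
$\Omega\can A$ fails is therefore at most
$e^{-np/3}+Me^{-\xi np/2}\le e^{-\xi np/3}$.
\end{proof}

\end{document}
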